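\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[Modular invariants of a vector and a covector]{Modular invariants of a vector and a covector: a short proof by induction on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vector space of dimension $n\geq 2$ over $\F_q$. We give a short, elementary proof that the $4n-1$ invariants proposed by Bonnaf\'e and Kemper minimally generate $\F_q[V\oplus V^*]^{\GL(V)}$. The proof is an induction on $n$ through the stabilizer of a linear form. We also recover the other assertions of the theorem of Chen and Wehlau: the ring is Gorenstein, and it is not a complete intersection.
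\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space over the finite field $\F_q$, with basis $y_1,\dots,y_n$, and let $x_1,\dots,x_n$ be the dual basis of $V^*$. The group $\GL(V)$ acts on $V^*$ by $\sigma l=l\circ\sigma^{-1}$, and hence by algebra automorphisms on
$$\F_q[V\oplus V^*]=\F_q[x_1,\dots,x_n,y_1,\dots,y_n].$$
The fixed polynomials are the invariants of a vector and a covector. They include the Dickson invariants $c_{n,i}$ of $x_1,\dots,x_n$, the Dickson invariants $c_{n,i}^*$ of $y_1,\dots,y_n$ (see Section~\ref{sec:dickson}), and the pairings
$$u_i=\sum_{k=1}^n x_k^{q^i}y_k,\qquad u_{-i}=\sum_{k=1}^n x_ky_k^{q^i}\qquad(i\geq 0).$$
Our purpose is to give a new proof of the main theorem of Chen and Wehlau \cite[Theorem 1]{CW2017}, which originates in a conjecture of Bonnaf\'e and Kemper \cite[Conjecture 3.1]{BK2011}.

\begin{thm}\label{mt}
For every prime power $q$ and every $n\geq 2$,
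$$\F_q[V\oplus V^*]^{\GL(V)}=\F_q\big[c_{n,0},\dots,c_{n,n-1},\,c^*_{n,0},\dots,c^*_{n,n-1},\,u_{1-n},\dots,u_{n-1}\big],$$
and this generating set is minimal. The ring is Gorenstein. It is not a complete intersection.
\end{thm}

The argument in \cite{CW2017} starts from Bonnaf\'e and Kemper's description of the invariants of the unitriangular group and from a basis theorem of Campbell and Hughes. It continues with the invariant field, an infinite chain of complete intersections, unique factorization, and pseudo-almost integral elements. None of these is needed here. The only result of invariant theory that we use to find the generators is Dickson's theorem, and the same induction shows that the ring is Cohen--Macaulay. As in \cite{CW2017}, a general theorem of Braun then gives the Gorenstein property. For the last assertion, evaluation at one point replaces a Hilbert series computation.

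\begin{rem}
(1) The case $n=2$ is due to Chen \cite{Che2014}.

(2) We take from \cite{CW2017} the plan of applying a relative Reynolds operator to module generators, although our subgroup is different. The use of bidegrees for minimality, and the $2n-1$ relations used for the last assertion, also come from that paper. Identity \eqref{key} below is the relation $(R_1)$ of \cite{BK2011} together with its Frobenius twists. For $q$ prime, the algebra generators in Proposition~\ref{unip} and the relations used in its proof were found by Ren \cite{Ren2023}, with $V$ and $V^*$ interchanged. We prove that proposition directly for all $q$.

(3) The unique factorization step of \cite{CW2017} does not hold as stated; see Section~\ref{sec:remark}. Our proof relies on no result of that paper.
\end{rem}

\section{Dickson invariants and the pairings}\label{sec:dickson}

From now on $\F=\F_q$, $G=\GL(V)$ and $R=\F[V\oplus V^*]$. We write $\F[V]=\F[x_1,\dots,x_n]$ and $\F[V^*]=\F[y_1,\dots,y_n]$, and $A\subseteq R^G$ denotes the algebra generated by the $4n-1$ invariants in Theorem~\ref{mt}.

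We use the following classical facts \cite{Dic1911,Wil1983}. There is an expansion
$$\Phi(\lambda):=\prod_{l\in V^*}(\lambda-l)=\sum_{i=0}^n(-1)^{n-i}c_{n,i}\,\lambda^{q^i},\qquad c_{n,n}=1,$$
and $\F[V]^G=\F[c_{n,0},\dots,c_{n,n-1}]$. The Moore determinant $d=\det(x_k^{q^i})$, where $0\leq i\leq n-1$ and $1\leq k\leq n$, is nonzero, and $c_{n,0}=d^{q-1}$. Replacing each $x_k$ by $y_k$ gives $\Phi^*$, $c^*_{n,i}$ and $d^*$. In particular $\F[V^*]^G\subseteq A$.

For $i,j\geq 0$ put
$$w_{i,j}:=\sum_{k=1}^n x_k^{q^i}y_k^{q^j}=u_{i-j}^{q^{\min(i,j)}}.$$
Thus $w_{i,j}\in A$ whenever $0\leq i,j\leq n-1$.

\section{The Reynolds operator and a sketch of the proof}

Let $n\geq 2$, and let $Q\leq G$ be the stabilizer of $x_1$. The map $\sigma Q\mapsto\sigma x_1$ identifies $G/Q$ with $V^*\setminus\{0\}$. For a $Q$-invariant rational function $h$, the relative transfer
$$\Tr(h):=\sum_{\sigma\in G/Q}\sigma h$$
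is $G$-invariant, and $\Tr$ is $R^G$-linear. Since $[G:Q]=q^n-1$ equals $-1$ in $\F$, the Reynolds operator $-\Tr$ is a projection of $R^Q$ onto $R^G$. So $R^G=A$ will follow from $\Tr(R^Q)\subseteq A$. We prove this inclusion in three steps.

\begin{enumerate}
\item The ring $R^Q$ is free, with an explicit basis, over a copy of the invariant ring in dimension $n-1$. By induction, it is spanned over $A$ by the products $x_1^am$ with $a\leq q^n-2$ and $m\in\F[V^*]^Q$.
\item Writing $a$ in base $q$ expresses $x_1^am$ as an $A$-linear combination of fractions $m'/f^k$. Here $m'\in\F[V^*]^Q$, the polynomial $f$ is the product over the $Q$-orbit of $y_1$, and $k<n(q-1)$ is the digit sum of $a$.
\item The transfer of such a fraction has no poles, so it lies in $\F[V^*]^G\subseteq A$.
\end{enumerate}

\section{Some relations in $R^Q$}

Put $V'=\ker x_1=\langle y_2,\dots,y_n\rangle$, and define
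$$\Psi(\lambda):=\prod_{v\in V'}(\lambda-v)=\sum_{j=0}^{n-1}b_j\lambda^{q^j},\qquad f:=\Psi(y_1)=\prod_{v\in V,\ x_1(v)=1}v.$$
Then $b_{n-1}=1$, and $b_0,\dots,b_{n-2}$ are, up to sign, the Dickson invariants of $y_2,\dots,y_n$. Both $f$ and the $b_j$ lie in $\F[V^*]^Q$. We also set
$$z_k:=x_k^q-x_1^{q-1}x_k\quad(2\leq k\leq n),\qquad w'_{i,j}:=\sum_{k=2}^n z_k^{q^i}y_k^{q^j}.$$
Let $c'_0,\dots,c'_{n-2}$ be the Dickson invariants of $z_2,\dots,z_n$, and let $c'_{n-1}=1$.

\begin{lem}
The following identities hold:
\begin{align}
x_1^{q^i}f&=\sum_{j=0}^{n-1}b_jw_{i,j} &&(i\geq 0),\label{key}\\
w'_{i,j}&=w_{i+1,j}-x_1^{(q-1)q^i}w_{i,j} &&(i,j\geq 0),\label{wprime}\\
c'_{i-1}&=c_{n,i}-x_1^{(q-1)q^i}c'_i &&(1\leq i\leq n-1).\label{cprime}
\end{align}
\end{lem}

\begin{proof}
The right side of \eqref{key} is $\sum_k x_k^{q^i}\Psi(y_k)$, and $\Psi(y_k)=0$ for $k\geq 2$. The right side of \eqref{wprime} is $\sum_k(x_k^q-x_1^{q-1}x_k)^{q^i}y_k^{q^j}$, in which the term $k=1$ vanishes.

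The polynomial $\theta(\lambda)=\lambda^q-x_1^{q-1}\lambda=\prod_{a\in\F}(\lambda-ax_1)$ is $\F$-linear in $\lambda$, and $\theta(x_k)=z_k$. Grouping the factors of $\Phi$ by cosets of $\F x_1$ gives
$$\Phi(\lambda)=\prod_{l\in\langle x_2,\dots,x_n\rangle}\big(\theta(\lambda)-\theta(l)\big)=\sum_{i=0}^{n-1}(-1)^{n-1-i}c'_i\,\theta(\lambda)^{q^i}.$$
Comparing coefficients of $\lambda^{q^i}$ gives \eqref{cprime}.
\end{proof}

\section{The invariants of the stabilizer}

We have $Q=N\rtimes L$. Here $L=\GL(V')$ fixes $x_1$ and $y_1$, while $N$ fixes $x_1,y_2,\dots,y_n$ and consists of the substitutions
$$x_k\mapsto x_k+a_kx_1\quad(2\leq k\leq n),\qquad y_1\mapsto y_1-\sum_{k=2}^na_ky_k,$$
with $a_2,\dots,a_n\in\F$. Define
\begin{gather*}
R':=\F[z_2,\dots,z_n,y_2,\dots,y_n],\qquad P:=R'[x_1,f]\subseteq R^N,\\
\B:=\big\{u_0^{e_0}u_{-1}^{e_1}\cdots u_{2-n}^{e_{n-2}}\ \big|\ 0\leq e_j\leq q-1\big\}.
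\end{gather*}
The equations $\theta(x_k)=z_k$ and $\Psi(y_1)=f$ show that $R$ is integral over $P$. Hence the $2n$ generators of $P$ are algebraically independent.

\begin{prop}\label{unip}
$R^N$ is a free $P$-module with basis $\B$.
\end{prop}

\begin{proof}
Let $M\subseteq R^N$ be the $P$-span of $\B$.

\smallskip
\textsc{Claim 1}: $M=P[u_0,u_{-1},\dots,u_{2-n}]$.

Taking $i=0$ in \eqref{wprime} and \eqref{key} gives
$$u_{-j}^q=x_1^{q-1}u_{-j-1}+w'_{0,j+1},\qquad u_{1-n}=x_1f-\sum_{j=0}^{n-2}b_ju_{-j}.$$
So for $0\leq j\leq n-2$, the power $u_{-j}^q$ is a polynomial of degree at most one in $u_0,\dots,u_{2-n}$ with coefficients in $P$. The claim follows by induction on the degree of a monomial in $u_0,\dots,u_{2-n}$.

\smallskip
\textsc{Claim 2}: $R^N\subseteq M[x_1^{-1}]$.

Once $x_1$ is inverted, we may replace the variable $y_1$ by $u_0$. Thus $R[x_1^{-1}]$ is the polynomial ring in $x_2,\dots,x_n$ over $C=\F[x_1^{\pm1},u_0,y_2,\dots,y_n]$. The group $N$ fixes $C$ and translates $x_2,\dots,x_n$ independently by elements of $\F x_1$.

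Over a domain containing $\F[x_1]$, a polynomial in $\lambda$ that is invariant under translation by $\F x_1$ is a polynomial in $\theta(\lambda)$. Indeed, its quotient and remainder on division by $\theta(\lambda)$ are again invariant. The remainder has degree less than $q$ and takes one value on the $q$ points of $\F x_1$, so it is constant, and induction on the degree applies to the quotient. Using this for $x_2,\dots,x_n$ in turn gives $R^N\subseteq C[z_2,\dots,z_n]$. By Claim 1, this ring lies in $M[x_1^{-1}]$.

\smallskip
\textsc{Claim 3}: If $p_\beta\in P$ and $\sum_{\beta\in\B}p_\beta\beta\in x_1R$, then every $p_\beta$ lies in $x_1P$.

Let a bar denote the substitution $x_1=0$. The generators of $P$ other than $x_1$ become $x_2^q,\dots,x_n^q,y_2,\dots,y_n,f$, which are algebraically independent. So it is enough to show that every $\bar p_\beta$ is zero.

Let $E=\F(y_1,\dots,y_n)$. The elements $\bar u_{-j}=\sum_{k=2}^n y_k^{q^j}x_k$, for $0\leq j\leq n-2$, are linear forms in $x_2,\dots,x_n$ over $E$. Their determinant is the Moore determinant of $y_2,\dots,y_n$. Hence they form a system of variables for $E[x_2,\dots,x_n]$, and
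$$\bar p_\beta\in E[x_2^q,\dots,x_n^q]=E[\bar u_0^q,\dots,\bar u_{2-n}^q].$$
The $\bar\beta$ are the monomials in these variables with all exponents less than $q$, so they are linearly independent over this subring. Since $\sum\bar p_\beta\bar\beta=0$, the claim follows.

\smallskip
Let $h\in R^N$. By Claim 2, $x_1^rh\in M$ for some $r\geq 0$. If $r>0$, Claim 3 gives $x_1^{r-1}h\in M$. Hence $h\in M$. Similarly, by Claim 3 the coefficients of a relation $\sum p_\beta\beta=0$ are divisible by every power of $x_1$, so they vanish.
\end{proof}

\begin{coro}\label{stab}
$R^Q$ is a free module with basis $\B$ over $(R')^L[x_1,f]$, a polynomial ring in two variables over $(R')^L$. The substitution $x_k\mapsto z_k$, $y_k\mapsto y_k$ $(2\leq k\leq n)$ induces an isomorphism
$$\F[V'\oplus (V')^*]^{\GL(V')}\cong (R')^L.$$
\end{coro}

\begin{proof}
Since $\theta$ is $\F$-linear and $L$ fixes $x_1$, the group $L$ acts on $z_2,\dots,z_n$ by the same matrices as on $x_2,\dots,x_n$. This gives the isomorphism. By Proposition~\ref{unip}, the elements $x_1^rf^s\beta$ with $r,s\geq 0$ and $\beta\in\B$ form a basis of $R^N$ over $R'$. They are fixed by $L$. So an element of $R^N$ lies in $R^Q=(R^N)^L$ exactly when all its coordinates lie in $(R')^L$.
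\end{proof}

\section{Transfers of fractions}

The next lemma says that $f^{1-n(q-1)}$ belongs to the inverse different of $\F[V^*]^Q$ over $\F[V^*]^G$. Its proof uses the power sums familiar from the Chevalley--Warning theorem. For $j\in\mathbb Z$, the sum $\sum_{a\in\F^\times}a^j$ vanishes unless $q-1$ divides $j$. For $j\geq 0$, the sum $\sum_{a\in\F}a^j$ (with $0^0=1$) vanishes unless $j$ is a positive multiple of $q-1$.

\begin{lem}\label{poles}
If $m\in\F[V^*]^Q$ and $0\leq k<n(q-1)$, then $\Tr(m/f^k)\in\F[V^*]^G$.
\end{lem}

\begin{proof}
Write the $G$-invariant $\Tr(m/f^k)\in\F(y_1,\dots,y_n)$ in lowest terms. Every irreducible factor of its denominator is a nonzero element of $V$, and $G$ permutes these elements transitively. It therefore suffices to write $\Tr(m/f^k)$ with a denominator prime to $y_1$.

If $\sigma x_1=l$, then $\sigma f=\prod_{l(v)=1}v$. This is prime to $y_1$ when $l(y_1)=0$, so we need only consider the cosets with $l(y_1)\neq0$. Let $H\leq G$ be the group of all maps
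$$\sigma_a:\quad y_1\mapsto a_1y_1,\qquad y_i\mapsto y_i+a_iy_1\quad(2\leq i\leq n),$$
where $a\in\F^\times\times\F^{n-1}$. Since $\sigma_a^{-1}x_1=a_1x_1+\dots+a_nx_n$, the elements of $H$ represent exactly these cosets, once each. It remains to treat $\sum_{\sigma\in H}\sigma(m/f^k)$.

The polynomial $g=\prod_{\sigma\in H}\sigma(f/y_1)^k$ is $H$-invariant and prime to $y_1$, and $y_1^k\cdot gm/f^k$ is a polynomial. Hence $gm/f^k$ is an $\F$-linear combination of Laurent monomials
$$\mu=y_1^{j_1}y_2^{e_2}\cdots y_n^{e_n},\qquad j_1>-n(q-1),\quad e_2,\dots,e_n\geq 0.$$
It is enough to prove that each $\sum_{\sigma\in H}\sigma\mu$ is a polynomial. By the binomial theorem, this sum is an $\F[y_2,\dots,y_n]$-linear combination of the expressions
$$y_1^{j_1+j_2+\dots+j_n}\sum_{a\in\F^\times\times\F^{n-1}}a_1^{j_1}a_2^{j_2}\cdots a_n^{j_n},\qquad j_2,\dots,j_n\geq 0.$$
Suppose such an expression is nonzero. Then $j_2,\dots,j_n\geq q-1$. Also $q-1$ divides $j_1$, which forces $j_1\geq-(n-1)(q-1)$. Therefore $j_1+\dots+j_n\geq 0$.
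\end{proof}

\section{Proof of Theorem \ref{mt}}

\begin{proof}[Proof that $R^G=A$]
We use induction on $n$, starting at $n=1$. In that case $R^G$ is spanned by the monomials $x_1^ay_1^b$ with $a\equiv b\pmod{q-1}$, so $R^G=\F[x_1^{q-1},y_1^{q-1},x_1y_1]=A$.

Let $n\geq 2$. By the induction hypothesis and Corollary~\ref{stab}, the algebra $R^Q$ is generated by $x_1$, $f$, $\B$ and the elements
$$c'_i,\quad b_i,\quad w'_{i,0},\quad w'_{0,i}\qquad(0\leq i\leq n-2).$$
The elements $w'_{i,0}$ and $w'_{0,i}$ lie in $A[x_1]$ by \eqref{wprime}. So do the $c'_i$, by \eqref{cprime} and descending induction from $c'_{n-1}=1$. Moreover $\B\subseteq A$ and $f,b_i\in\F[V^*]^Q$. Hence $R^Q$ is generated by $A$, $x_1$ and $\F[V^*]^Q$. Now $x_1$ is a root of $\Phi(\lambda)/\lambda\in A[\lambda]$, which is monic of degree $q^n-1$. So $R^Q$ is spanned as an $A$-module by the products
$$x_1^am,\qquad 0\leq a\leq q^n-2,\quad m\in\F[V^*]^Q.$$

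Fix such a product, and write $a=\sum_{i=0}^{n-1}a_iq^i$ with $0\leq a_i\leq q-1$. As $a\neq q^n-1$, the digit sum $k=\sum a_i$ is less than $n(q-1)$. By \eqref{key},
$$x_1^am=\frac{m}{f^k}\prod_{i=0}^{n-1}\big(x_1^{q^i}f\big)^{a_i}=\frac{m}{f^k}\prod_{i=0}^{n-1}\Big(\sum_{j=0}^{n-1}b_jw_{i,j}\Big)^{a_i}.$$
Here $w_{i,j}\in A$ and $b_j\in\F[V^*]^Q$. Thus $x_1^am$ is an $A$-linear combination of fractions $m'/f^k$ with $m'\in\F[V^*]^Q$. By Lemma~\ref{poles}, each $\Tr(m'/f^k)$ lies in $\F[V^*]^G\subseteq A$. Therefore $\Tr(x_1^am)\in A$, and $R^G=\Tr(R^Q)\subseteq A$.
\end{proof}

\begin{proof}[Proof that $R^G$ is Gorenstein]
We first show by induction that $R^G$ is Cohen--Macaulay. Recall that a finitely generated connected graded algebra is Cohen--Macaulay if and only if it is free over the subalgebra generated by one, equivalently any, homogeneous system of parameters. Let $D$ be the subalgebra generated by the $2n$ Dickson invariants, which form such a system for both $R^G$ and $R^Q$.

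For $n=1$, the elements $1,u_0,\dots,u_0^{q-2}$ are a basis of $R^G$ over $D$. For $n\geq 2$, Corollary~\ref{stab} and the induction hypothesis show that $R^Q$ is free of finite rank over a graded Cohen--Macaulay subalgebra. So $R^Q$ is Cohen--Macaulay, and hence free over $D$. The Reynolds operator makes $R^G$ a graded direct summand of this $D$-module, so $R^G$ is free over $D$ too. (This last step is the argument of \cite{CHP1991}.)

Braun's theorem \cite{Bra2011} states that, over any field, if a finite subgroup of $\SL(W)$ contains no pseudo-reflection and its ring of polynomial invariants is Cohen--Macaulay, then that ring is Gorenstein. An element of $G$ acts on $V\oplus V^*$ by a matrix $X\oplus(X^{-1})^t$. This matrix has determinant $1$. Its fixed space has even codimension, so it is not a pseudo-reflection. Hence $R^G$ is Gorenstein.
\end{proof}

For the remaining assertions let $n\geq 2$, and consider the polynomial ring
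$$S=\F[C_0,\dots,C_{n-1},C_0^*,\dots,C^*_{n-1},U_{1-n},\dots,U_{n-1}].$$
Let $S_+$ be the ideal generated by the variables. Let $K$ be the kernel of the surjection $S\to R^G$ given by $C_i\mapsto c_{n,i}$, $C_i^*\mapsto c^*_{n,i}$, $U_j\mapsto u_j$. For $0\leq i\leq n-1$, we give $C_i,C_i^*,U_i,U_{-i}$ the bidegrees of their images, namely
$$(q^n-q^i,0),\qquad(0,q^n-q^i),\qquad(q^i,1),\qquad(1,q^i).$$
Then $K$ is bihomogeneous.

\begin{proof}[Proof that the generating set is minimal]
We must show that $K\subseteq S_+^2$. The generators are nonzero, so it suffices to check that no variable shares its bidegree with another monomial of $S$. By symmetry we consider only $C_i$ and $U_i$ with $i\geq 0$.

A monomial of bidegree $(q^n-q^i,0)$ involves only $C_0,\dots,C_{n-1}$. A product of two of these has degree at least $2(q^n-q^{n-1})\geq q^n$, so the monomial is $C_i$. Next, every $C_j^*$, and every $U_{-j}$ with $j>0$, has second degree at least $2$. So a monomial of bidegree $(q^i,1)$ is the product of one $U_j$ with $j\geq0$ and a monomial in $C_0,\dots,C_{n-1}$. If the latter were not $1$, the first degree would exceed $q^n-q^{n-1}\geq q^i$. So the monomial is $U_i$.
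\end{proof}

\begin{proof}[Proof that $R^G$ is not a complete intersection]
Put $C_n=C_n^*=1$ and $W_{i,j}=U_{i-j}^{q^{\min(i,j)}}$. Consider the following $2n-1$ bihomogeneous elements of $S$:
\begin{gather*}
T_j=\sum_{i=0}^n(-1)^iC_iW_{i,j},\qquad T_j^*=\sum_{i=0}^n(-1)^iC^*_iW_{j,i}\qquad(1\leq j\leq n-1),\\
T_{00}=C_0C_0^*-\big(\det(W_{i,j})_{0\leq i,j\leq n-1}\big)^{q-1}.
\end{gather*}
They lie in $K$, because $\sum_k\Phi(x_k)y_k^{q^j}=0$, $\sum_kx_k^{q^j}\Phi^*(y_k)=0$ and $\det(w_{i,j})=dd^*$. They contain the quadratic monomials $C_0U_{-j}$, $C_0^*U_j$ and $C_0C_0^*$ respectively, and each of these monomials occurs in only one of the $2n-1$ elements. Since $S_+K\subseteq S_+^3$, the elements are linearly independent in $K/S_+K$.

Suppose that $R^G$ is a complete intersection. Then $K/S_+K$ has dimension $(4n-1)-2n=2n-1$, so these elements generate $K$ by the graded Nakayama lemma. They all vanish at the point where $C_1=C_0^*=1$ and every other variable is $0$. Evaluation at this point therefore defines a homomorphism $R^G\to\F$. Since $R$ is integral over $R^G$, it extends to a homomorphism $\varphi$ from $R$ to an algebraic closure of $\F$. We have
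$$\sum_{k=1}^n\varphi(y_k)^{q^j}\varphi(x_k)=\varphi(u_{-j})=0\qquad(0\leq j\leq n-1).$$
This linear system in the $\varphi(x_k)$ has determinant $\varphi(d^*)$, which is nonzero because $\varphi(c^*_{n,0})=1$. Hence every $\varphi(x_k)$ is $0$. As $n\geq 2$, the invariant $c_{n,1}$ is a form of positive degree in $x_1,\dots,x_n$, so $\varphi(c_{n,1})=0$. This contradicts $\varphi(c_{n,1})=1$.
\end{proof}

\section{A remark on unique factorization}\label{sec:remark}

This section is not used above, and its numbering refers to the arXiv text of \cite{CW2017}. The proof given there passes through Proposition 12, which asserts that
$$B_\infty=\F[c_{n,0},\dots,c_{n,n-1},u_{n-1},u_{n-2},\dots,u_0,u_{-1},u_{-2},\dots]$$
is a unique factorization domain. This is not the case. For every $k\geq 0$,
$$c_{n,0}\,(c^*_{n,0})^{q^k}=\big(\det(w_{i,j+k})_{0\leq i,j\leq n-1}\big)^{q-1}\in B_\infty.$$
In particular $c^*_{n,0}$ lies in the field of fractions of $B_\infty$. Under unique factorization we could write $c^*_{n,0}=r/s$ in lowest terms, and $s^{q^k}$ would divide $c_{n,0}$ for all $k$. Then $s$ would be a unit, and $c^*_{n,0}$ would lie in $B_\infty$. But the substitution $x_1=\dots=x_n=0$ maps $B_\infty$ into $\F$ and fixes the nonconstant polynomial $c^*_{n,0}$.

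\end{document}
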